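\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs,fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LB}{\mathcal L}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\ad}{ad}

\title{Homology of braid groups with Lawrence--Krammer--Bigelow coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the homology of the braid group $B_n$ with coefficients in the Lawrence--Krammer--Bigelow representation, as a module over $\Q[q^{\pm1},t^{\pm1}]$, for every $n$ and in every degree. The corresponding problem for the Burau representation was solved by Chen. We deduce the Betti numbers at all complex values of the parameters. For the $m$-th Lawrence--Bigelow representation, we show that the $i$-th homology is independent of $n$ once $n\ge i+m+2$, a range which is optimal for $m=2$. The proofs compare two semidirect product decompositions of one Hopf algebra, an integral form of a braided tensor algebra on two generators.
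\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Motivation and background}
Let $\Lambda=\Q[q^{\pm1},t^{\pm1}]$. The Lawrence--Bigelow representation $\LB_{n,m}$ of $B_n$ is a free $\Lambda$-module of rank $\binom{n+m-2}{m}$, obtained from the twisted Borel--Moore homology of the space of $m$ points in a disk with $n$ punctures \cite{Law90,Big04}. For $m=1$ it is the reduced Burau representation. For $m=2$ it is the Lawrence--Krammer--Bigelow representation, whose faithfulness shows that braid groups are linear \cite{Big01,Kra02}. We normalize it so that a standard generator acts with eigenvalues among $1$, $-q$ and $-tq^2$.

The rational homology of $B_n$ with rank one coefficients was found by Frenkel \cite{Fre88} and De Concini--Procesi--Salvetti \cite{DPS01}, and Chen \cite{Che17} computed it with Burau coefficients. For Schur functors of the Burau representation at $q=-1$, the stable homology was determined in \cite{BDPW23}. The next natural case is the following.

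\begin{question}
What is the $\Lambda$-module $H_i(B_n,\LB_{n,2})$?
\end{question}

The Lawrence--Bigelow representations form polynomial coefficient systems \cite{PS23}, so their homology stabilizes in a range of slope $1/2$ by \cite{RWW17}. This does not identify the groups. In degree zero, invariants and coinvariants of braid representations are the subject of recent work of Hoang and Souli\'e \cite{HoS26}. We know of no computation of these modules in positive degree for any $m\ge2$, even in the stable range.

Our main theorem answers the question for all $n$ and $i$. For $a,b\in\{\pm1\}$ write $\Q_{a,b}=\Lambda/(q-a,t-b)$, and put
\[
\alpha_i=\frac{i+1+\cos(\pi i/2)}{2},\qquad \beta_i=\frac{i+1-\cos(\pi i/2)}{2}.
\]

\begin{theorem}\label{thm: main}
For $n\ge2$ and $i\ge0$ there is an isomorphism of $\Lambda$-modules
\[
H_i(B_n,\LB_{n,2})\cong
\begin{cases}
\Q_{1,-1}^{\alpha_i}\oplus\Q_{1,1}^{\beta_i} & \text{if } i\le n-4,\\[3pt]
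\Q_{1,-1}^{\alpha_i}\oplus\Q_{1,1}^{\beta_i}\oplus\Q_{-1,-1}^{\lfloor n/4\rfloor}\oplus\Q_{-1,1}^{\lfloor (n-2)/4\rfloor} & \text{if } i=n-3,\\[3pt]
\Lambda/\big(tq^n-(-1)^{n(n+1)/2}\big) & \text{if } i=n-2,\\[3pt]
0 & \text{if } i\ge n-1.
\end{cases}
\]
\end{theorem}

In particular the stable homology in degree $i$ has dimension $i+1$ over $\Q$, and $q$ acts trivially on it. The first multiplicities are as follows.
\begin{center}
\begin{tabular}{ccccccccc}
\toprule
$i$ & 0&1&2&3&4&5&6&7\\
\midrule
$\alpha_i$ & 1&1&1&2&3&3&3&4\\
$\beta_i$ & 0&1&2&2&2&3&4&4\\
\bottomrule
\end{tabular}
\end{center}

\subsection{Complex parameters}
For $q_0,t_0\in\C^\times$, let $\LB_{n,2}(q_0,t_0)$ be the complex representation given by $q=q_0$ and $t=t_0$. Let $\mu_i$ be the number of summands $\Q_{q_0,t_0}$ in degree $i$ of Theorem \ref{thm: main}, so that $\mu_i=0$ unless $q_0,t_0\in\{\pm1\}$. Let $\eta=1$ if $t_0q_0^n=(-1)^{n(n+1)/2}$, and $\eta=0$ otherwise.

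\begin{corollary}\label{cor: complex}
For all $n\ge2$ and $q_0,t_0\in\C^\times$,
\[
\sum_i\dim H_i\big(B_n,\LB_{n,2}(q_0,t_0)\big)\,u^i=(1+u)^2\sum_{i=0}^{n-3}\mu_iu^i+\eta\,(1+u)u^{n-2}.
\]
\end{corollary}

Thus the homology vanishes outside one curve and four points of the parameter torus.

\subsection{Higher Lawrence--Bigelow representations}
For $m\ge3$ we do not determine the homology. However, the first half of the argument applies to every $m$ and gives ranges of slope $1$.

\begin{theorem}\label{thm: general m}
Let $n,m\ge1$.
\begin{enumerate}[(a)]
\item The isomorphism class of the $\Lambda$-module $H_i(B_n,\LB_{n,m})$ is independent of $n$ for $n\ge i+m+2$.
\item If $i<n-m-1$, this module is annihilated by a power of $1-q^m$.
\item If $i<n-m$, it is annihilated by a power of $1-q^{2m}$.
\end{enumerate}
\end{theorem}

By Theorem \ref{thm: main}, the ranges in (a) and (c) cannot be improved when $m=2$.

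\subsection{Exchanging the two generators}
The starting point is the principle of Ellenberg--Tran--Westerland \cite{ETW17} and Kapranov--Schechtman \cite{KS20} that twisted homology of braid groups is the cohomology of a braided Hopf algebra. The braided tensor algebra on generators $x,y$ describes configurations of points of two colours. Here $x$ stands for a puncture and $y$ for one of the $m$ moving points. To account for Borel--Moore supports over $\Lambda$, we enlarge this algebra to a Hopf algebra $U$ by allowing certain denominators in $x$-degrees $0$ and $1$.

The algebra $U$ retracts onto its part of $x$-degree zero, and also onto its part of $y$-degree zero. Each retraction gives a way to compute its cohomology, just as a two-coloured configuration space fibres in two ways. The first gives $H_*(B_n,\LB_{n,m})$. The second gives the cohomology of $\Lambda[\partial_1,\partial_2]/(\partial_1^2)$ with coefficients in a complex with only $m$ terms. Decompositions of this kind are due to Radford and Majid \cite{Rad85,Maj94}, and were applied to quantum shuffle algebras by Rosso \cite{Ros98}.

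When $m=2$ the two-term complex can be replaced by its cokernel $Y$. We show that $Y$ is free over $\Q[q^{\pm1}]$ and that both $\partial_1$ and $\partial_2$ act on it by multiples of $1-q$. After dividing out this factor, the cohomology is given by a single directional derivative on polynomials in two variables. Restoring the factor produces all of the stable homology.

\section{Preliminaries}
Throughout, $p=-t$, $\OO=\Q[q^{\pm1}]$, and $F$ is the fraction field of $\Lambda$. We write $[k]_r=1+r+\dots+r^{k-1}$, and $[k]_r!$ and $\binom ki_r$ for the associated factorials and Gaussian binomial coefficients.

\subsection{Lawrence--Bigelow representations}
Let $M$ be the free $\Lambda$-module on $x_0,x_1,\dots$. Define $R$ on $M\otimes M$ and $E$ on $M^{\otimes n}$ by
\begin{align}
R(x_a\otimes x_b)&=\sum_{i=0}^a q^{a-i}p^{(a-i)b}\binom{b+i}{i}_{p}\ \prod_{j=b}^{b+i-1}(1-qp^j)\ x_{b+i}\otimes x_{a-i},\label{eqn: R}\\
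E(x_{k_1}\otimes\dots\otimes x_{k_n})&=\sum_{i=1}^n p^{k_1+\dots+k_{i-1}}\,x_{k_1}\otimes\dots\otimes x_{k_i-1}\otimes\dots\otimes x_{k_n},\label{eqn: E}
\end{align}
where $x_{-1}=0$. Applying $R$ to adjacent factors gives an action of $B_n$ on $M^{\otimes n}$ which commutes with $E$.

\begin{definition}\label{def: LB}
The representation $\LB_{n,m}$ is the kernel of $E$ on the span of the tensors $x_{k_1}\otimes\dots\otimes x_{k_n}$ with $k_1+\dots+k_n=m$.
\end{definition}

Up to a change of variables and a rescaling of the tensor basis by units, this is the space of highest weight vectors studied by Jackson and Kerler \cite{JK11}, who identified the case $m=2$ with the Lawrence--Krammer--Bigelow representation. The comparison with homology for all $m$ is due to Kohno \cite{Koh12} for generic parameters, and to Martel \cite{Mar22} for Borel--Moore homology over the Laurent polynomial ring. Other choices of supports give other $\Lambda$-lattices in $\LB_{n,m}\otimes F$; our results concern the lattice of Definition \ref{def: LB}. They are unchanged by the substitution $(q,t)\mapsto(q^{-1},t^{-1})$, on which conventions differ.

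\subsection{Cobar complexes}
All our coalgebras are graded and connected, and finitely generated projective over $\Lambda$ in each degree. For such a coalgebra $A$, let $\bar A$ be its part of positive degree and $\Omega A=(\bar A^{\otimes s})_{s\ge0}$ its cobar complex. For a left comodule $N$, let $H^*(A;N)$ be the cohomology of the cobar complex $(\bar A^{\otimes s}\otimes N)_{s\ge0}$. This is $\operatorname{Ext}(\Lambda,N)$ over the graded dual algebra. We use the same notation for hypercohomology when $N$ is a complex.

We need the following standard description of braid group homology, which comes from the Salvetti complex or, dually, from the Fox--Neuwirth cells.

\begin{theorem}[{\cite{Sal94,DS96}; see also \cite{ETW17}}]\label{thm: salvetti}
Let $N$ be a $\Lambda[B_n]$-module. Then $H_i(B_n,N)$ is the cohomology in degree $n-i$ of the following complex. In degree $s$ there is a copy of $N$ for each composition of $n$ into $s$ positive parts. The differential is a sum over the ways to split the $k$-th part as $a+b$, of $(-1)^{k-1}\sum_\tau\operatorname{sgn}(\tau)\tilde\tau$. Here $\tau$ runs over the $(a,b)$-unshuffles of the strands in that part, and $\tilde\tau$ is its positive lift to $B_n$.
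\end{theorem}

For $N=M^{\otimes n}$ this is the degree $n$ part of $\Omega T(M)$, where the tensor algebra $T(M)$ has the unshuffle coproduct for the braiding $-R$.

\subsection{Hopf algebras with a projection}\label{sec: projection}
We work in the category of $\Z^2$-graded $\Lambda$-modules, braided by $a\otimes b\mapsto\chi(a,b)\,b\otimes a$ for a bicharacter $\chi$ of the degrees. Let $U$ be a connected Hopf algebra in this category, with a Hopf subalgebra $D$ and a Hopf algebra retraction $\pi\colon U\to D$. Set
\[
A=\{a\in U:(1\otimes\pi)\Delta a=a\otimes1\},\qquad \vartheta(a)=\sum a_{(1)}S(\pi a_{(2)}).
\]
We use the Radford--Majid theorem in the following form; see \cite{BD98,HS20} for the braided setting.
\begin{enumerate}[(i)]
\item $A$ is a subalgebra, multiplication $A\otimes D\to U$ is bijective, and $\vartheta$ is a projection onto $A$. For $h\in D$ we have $\vartheta(ha)=(\ad h)\vartheta(a)$ and $\vartheta(ah)=\epsilon(h)\vartheta(a)$.
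\item With the adjoint action and the coaction $(\pi\otimes1)\Delta\colon a\mapsto\sum a_{(-1)}\otimes a_{(0)}$, the algebra $A$ is a Hopf algebra in Yetter--Drinfeld modules over $D$. Its coproduct is $(\vartheta\otimes1)\Delta$, and its braiding is
\begin{equation}\label{eqn: YD}
c(a\otimes b)=\sum\chi(a_{(0)},b)\,(\ad a_{(-1)})(b)\otimes a_{(0)}.
\end{equation}
\item A left $U$-comodule is the same as a left $A$-comodule in the category of left $D$-comodules.
\end{enumerate}

\begin{lemma}\label{lem: HS}
There is a graded isomorphism $H^*(U;\Lambda)\cong H^*(D;\Omega A)$.
\end{lemma}
\begin{proof}
For a $U$-comodule $N$, let $N^A$ be the $D$-comodule of elements on which $A$ coacts trivially. The inclusion $D\subseteq U$ gives a map from the cobar complex of $(D,N^A)$ to that of $(U,N)$, natural in $N$.

Suppose $N=A\otimes N'$ is coinduced from a $D$-comodule $N'$, so that $N^A=N'$. Then the map is a quasi-isomorphism. Indeed, if $N'=D\otimes N''$ is cofree then $N=U\otimes N''$, and both complexes have cohomology $N''$ in degree zero. The general case follows by taking a cofree resolution of $N'$.

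Now apply this to the terms of the standard resolution $\Lambda\to A\to A\otimes\bar A\to A\otimes\bar A^{\otimes2}\to\cdots$, which is a resolution by $U$-comodules by (iii). The functor $N\mapsto N^A$ takes it to $\Omega A$.
\end{proof}

Finally, let $a,b$ be homogeneous primitive elements, and put $r=\chi(a,a)$ and $r'=\chi(a,b)\chi(b,a)$. Here $(\ad a)(b)=ab-\chi(a,b)ba$. The elements $b_k=(\ad a)^k(b)$ satisfy the well-known formula \cite{Ros98,HS20}
\begin{equation}\label{eqn: adjoint coproduct}
\Delta b_k=b_k\otimes1+\sum_{i=0}^k\binom ki_{r}\ \prod_{j=k-i}^{k-1}(1-r'r^j)\ a^i\otimes b_{k-i}.
\end{equation}

\section{A Hopf algebra with two projections}
In this section we construct $U$, compute its cohomology in two ways, and prove Theorem \ref{thm: general m}.

\subsection{Construction}
Give $x$ and $y$ the bidegrees $(1,0)$ and $(0,1)$, and set
\[
\chi(x,x)=-1,\qquad\chi(x,y)=1,\qquad\chi(y,x)=q,\qquad\chi(y,y)=p.
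\]
The free algebra $F\langle x,y\rangle$ is a braided Hopf algebra in which $x$ and $y$ are primitive. Define
\[
y_k=\frac{y^k}{[k]_p!},\qquad x_k=\frac{(\ad y)^k(x)}{[k]_p!\,\prod_{j=0}^{k-1}(1-qp^j)},
\]
and let $U$ be the $\Lambda$-subalgebra generated by these elements. We identify $M$ with the span of the $x_k$, and write $\Gamma$ for the span of the $y_k$. The quantum binomial theorem and \eqref{eqn: adjoint coproduct} give
\begin{equation}\label{eqn: coproducts}
\Delta y_k=\sum_{i=0}^k y_i\otimes y_{k-i},\qquad\Delta x_k=x_k\otimes1+\sum_{i=0}^k y_i\otimes x_{k-i},
\end{equation}
and the definitions give
\begin{equation}\label{eqn: action}
(\ad y_i)(x_b)=\binom{b+i}{i}_p\ \prod_{j=b}^{b+i-1}(1-qp^j)\ x_{b+i}.
\end{equation}
Since $y_kx_b=\sum_i\chi(y_{k-i},x_b)(\ad y_i)(x_b)\,y_{k-i}$, the products $x_{k_1}\cdots x_{k_n}y_k$ span $U$ over $\Lambda$, and hence span $F\langle x,y\rangle$ over $F$. In each bidegree there are as many of them as there are words in $x$ and $y$. They are therefore a basis. By \eqref{eqn: coproducts}, $U$ is a connected bialgebra, and so it is a Hopf algebra.

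\subsection{The first projection}
\begin{proposition}\label{prop: first}
For $n\ge1$, the part of $H^{n-i}(U;\Lambda)$ of bidegree $(n,m)$ is $H_i(B_n,\LB_{n,m})$. The part of $H^*(U;\Lambda)$ of bidegree $(0,m)$ vanishes for $m\ge2$.
\end{proposition}
\begin{proof}
Take $D=\Gamma$ in Section \ref{sec: projection}, with $\pi$ killing everything of positive $x$-degree. By \eqref{eqn: coproducts} the $x_k$ lie in $A$ and are primitive there. The basis just found shows that $A=T(M)$. Substituting \eqref{eqn: coproducts} and \eqref{eqn: action} in \eqref{eqn: YD}, and using $\chi(x_a,x_b)=-q^ap^{ab}$, we see that the braiding on $M$ is $-R$. Hence the part of $\Omega A$ of $x$-degree $n$ is the complex of Theorem \ref{thm: salvetti} for $M^{\otimes n}$.

The dual of the coalgebra $\Gamma$ is a polynomial ring $\Lambda[E]$, and $E$ acts on $M^{\otimes n}$ by \eqref{eqn: E}. So $H^0(\Gamma;-)$ and $H^1(\Gamma;-)$ are the kernel and cokernel of $E$, and the higher groups vanish. For $n=0$ this proves the second assertion. For $n\ge1$ and $b\in M^{\otimes(n-1)}$ we have
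\[
x_k\otimes b=E(x_{k+1}\otimes b)-p^{k+1}x_{k+1}\otimes Eb,
\]
so $E$ is surjective by induction on the $y$-degree of $b$. Therefore $H^*(\Gamma;\Omega A)$ is computed in $x$-degree $n$ by the subcomplex $\ker E$. This is the complex of Theorem \ref{thm: salvetti} for $\bigoplus_m\LB_{n,m}$, and Lemma \ref{lem: HS} finishes the proof.
\end{proof}

\subsection{The second projection}
From now on let $D=\Lambda[x]$, with $\pi$ killing everything of positive $y$-degree, and write $W$ for the resulting algebra $A$. For a module $N$ concentrated in one $y$-degree, $N_k$ denotes its part of $x$-degree $k$.

We have $\Delta x^k=\sum_i\binom ki_{-1}x^i\otimes x^{k-i}$. As $\Q\subseteq\Lambda$, the dual algebra of $D$ is the commutative algebra $\Lambda[\partial_1,\partial_2]/(\partial_1^2)$. On a comodule, these operators are read off from the coaction
\[
a\mapsto1\otimes a+x\otimes\partial_1a+x^2\otimes\partial_2a+\cdots.
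\]
Tensoring the periodic resolution for $\partial_1$ with the Koszul resolution for $\partial_2$, we find that $H^*(D;N)$ is computed in $x$-degree $n$ by the complex $C(N)$ given by
\begin{equation}\label{eqn: small complex}
C^0=N_n,\qquad C^j=N_{n-j}\oplus N_{n-j-1}\quad(j\ge1),\qquad d(a,b)=(\partial_1a,\ \partial_2a-\partial_1b),
\end{equation}
where $b=0$ in degree zero. If $\partial_1$ is exact on $N$ with kernel $Z$, then $C(N)$ is quasi-isomorphic to its subcomplex
\begin{equation}\label{eqn: two term}
\partial_2\colon Z_n\longrightarrow Z_{n-2}
\end{equation}
in degrees $0$ and $1$.

Write $X$ for the action of $x$ on a Yetter--Drinfeld module, and let $v_k=(\ad x)^k(y)$, so that $Xv_k=v_{k+1}$. Exchanging $x$ and $y$ in the discussion above, $W\otimes F$ is the tensor algebra on the primitive elements $v_0,v_1,\dots$. By \eqref{eqn: adjoint coproduct},
\begin{equation}\label{eqn: on v}
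\partial_1v_{2k}=0,\qquad\partial_1v_{2k+1}=(1-q)v_{2k},\qquad\partial_2v_k=\lfloor k/2\rfloor(1-q^2)v_{k-2}.
\end{equation}
If $a$ has bidegree $(k,l)$, then on tensor products we have
\begin{equation}\label{eqn: leibniz}
\begin{aligned}
X(a\otimes b)&=Xa\otimes b+(-1)^k\,a\otimes Xb,\\
\partial_1(a\otimes b)&=\partial_1a\otimes b+(-1)^kq^l\,a\otimes\partial_1b,\\
\partial_2(a\otimes b)&=\partial_2a\otimes b-(-1)^kq^l\,\partial_1a\otimes\partial_1b+q^{2l}a\otimes\partial_2b.
\end{aligned}
\end{equation}
In particular $X^2(a\otimes b)=X^2a\otimes b+a\otimes X^2b$. In $y$-degree $m$ these operators satisfy
\begin{equation}\label{eqn: weyl}
\partial_1X+X\partial_1=1-q^m,\qquad\partial_2X^2-X^2\partial_2=1-q^{2m}.
\end{equation}
For $m=1$ this is \eqref{eqn: on v}, and it passes to tensor products by \eqref{eqn: leibniz}. It therefore holds on $\Omega W\otimes F$, and so on $\Omega W$.

\subsection{Stability and vanishing}
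\begin{proof}[Proof of Theorem \ref{thm: general m}]
The part of $\Omega W$ of $y$-degree $m$ is a complex $\Omega^1\to\dots\to\Omega^m$. By Lemma \ref{lem: HS} and Proposition \ref{prop: first}, the module $H_i(B_n,\LB_{n,m})$ is the cohomology in degree $n-i$ of the total complex of $C(\Omega^\bullet)$. We form the total complex by multiplying the differential of $C(\Omega^s)$ by $(-1)^s$.

For $i\le n-m-1$, its term of degree $n-i$ is
\[
\bigoplus_{s=1}^m\left(\Omega^s_{i+s}\oplus\Omega^s_{i+s-1}\right).
\]
Neither these modules nor the differentials between them depend on $n$. The $i$-th homology involves the terms indexed by $i-1$, $i$ and $i+1$, which proves (a).

After inverting $1-q^m$, the first relation in \eqref{eqn: weyl} shows that $\partial_1$ is exact on each $\Omega^s$. By \eqref{eqn: two term} the total complex then has no cohomology above degree $m+1$. The homology modules are finitely generated, so (b) follows.

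Now invert $1-q^{2m}$. The operator $X^2$ commutes with $\partial_1$, so it preserves $Z=\ker\partial_1$. For $a\in Z$ and $l\ge0$,
\[
\partial_2X^{2l+2}a=(l+1)(1-q^{2m})X^{2l}a+X^{2l+2}\partial_2a.
\]
Induction on the $x$-degree of $a$ shows that $X^{2l}a\in\partial_2Z$ for all $l$. Hence \eqref{eqn: two term} is surjective, and there is no cohomology above degree $m$. This proves (c).
\end{proof}

\section{The Lawrence--Krammer--Bigelow case}
We now take $m=2$ and prove Theorem \ref{thm: main}.

\subsection{Reduction to a single comodule}
Let $V$ be the free $\OO$-module on the $v_k$. In this section, tensor products of $\OO$-lattices are over $\OO$. By \eqref{eqn: YD} and \eqref{eqn: adjoint coproduct}, the braiding of the $v_k$ is $c=-t\sigma$, where
\begin{equation}\label{eqn: sigma}
\sigma(v_a\otimes v_b)=\sum_{i=0}^a(-1)^{(a-i)b}q^b\binom ai_{-1}\ \prod_{j=a-i}^{a-1}\big(1-(-1)^jq\big)\ v_{b+i}\otimes v_{a-i}.
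\end{equation}
The operator $\sigma$ is defined over $\OO$ and commutes with $X$, $\partial_1$ and $\partial_2$. It is triangular after reversing the order of the basis, so its determinant in $x$-degree $n$ is the unit
\begin{equation}\label{eqn: det}
\lambda_n=(-1)^{n(n+1)/2}\prod_{a+b=n}(-1)^{ab}q^b.
\end{equation}
Let $I\subseteq V\otimes V$ be the $\OO[X]$-submodule generated by the elements of $x$-degree at most $1$, and set
\[
Y=(V\otimes V)/I.
\]

\begin{proposition}\label{prop: Y}
The module $Y$ is free over $\OO$ on the images of the $v_a\otimes v_b$ with $a,b\ge1$. The operators $\sigma,\partial_1,\partial_2$ descend to $Y$. If we let $t$ act by $\sigma^{-1}$, then for $n\ge1$ there is an isomorphism of $\Lambda$-modules
\[
H_i(B_n,\LB_{n,2})\cong H^{n-2-i}(C(Y)).
\]
\end{proposition}
\begin{proof}
Let $W^{(l)}$ and $U^{(l)}$ be the parts of $y$-degree $l$. The complex we must understand is the reduced coproduct
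\[
\bar\Delta\colon W^{(2)}\longrightarrow W^{(1)}\otimes_\Lambda W^{(1)}.
\]
Over $F$, multiplication identifies the target with the source, and $\bar\Delta$ becomes $1+c=1-t\sigma$. Since $\sigma$ does not involve $t$, this map is injective. Let $Y'$ be the cokernel of $\bar\Delta$. By Lemma \ref{lem: HS}, the part of $H^j(U;\Lambda)$ of $y$-degree $2$ is $H^{j-2}(D;Y')$. In view of Proposition \ref{prop: first}, our task is to identify $Y'$ with $Y$.

First we find $W^{(1)}$. The module $U^{(1)}$ is spanned by the elements $x^ayx^b$ and $x^ax_1x^b$, where $x_1=(yx-qxy)/(1-q)$. We have $\vartheta(y)=v_0$ and $\vartheta(x_1)=-qv_1/(1-q)$. By (i) of Section \ref{sec: projection}, it follows that $W^{(1)}=K\otimes_\OO\Lambda$, where $K$ is free over $\OO$ on
\[
e_0=v_0,\qquad e_k=v_k/(1-q)\quad(k\ge1).
\]
Next, $U^{(2)}=U^{(1)}U^{(1)}+Dy_2D+Dx_2D$, and $U^{(1)}U^{(1)}=W^{(1)}W^{(1)}D$. Applying $\vartheta$, we see that $W^{(2)}$ is the sum of $W^{(1)}W^{(1)}$ and the $\Lambda[X]$-submodule generated by its elements of $x$-degree at most $1$.

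By Proposition \ref{prop: first}, $H^*(U;\Lambda)$ vanishes in bidegree $(0,2)$. It also vanishes in bidegree $(1,2)$, because $\LB_{1,2}=0$. Looking at $H^0(D;Y')$ we get $Y'_0=0$, and then $Y'_1=0$. So $\bar\Delta$ is surjective in $x$-degrees $0$ and $1$. As $\bar\Delta$ commutes with $X$, its image in $(K\otimes K)[t^{\pm1}]$ is the sum of the image of $1-t\sigma$ and the $\Lambda[X]$-submodule generated by all elements of $x$-degree at most $1$.

The operator $\sigma$ preserves $K\otimes K$, since $W^{(1)}$ is a Yetter--Drinfeld module, and it is invertible there by \eqref{eqn: det}. Dividing by $1-t\sigma$ thus sets $t=\sigma^{-1}$, and
\[
Y'=(K\otimes K)/I',
\]
where $I'$ is the $\OO[X]$-submodule generated by the elements of $x$-degree at most $1$.

It remains to compare the two lattices. For $k\ge1$, the module $I_k$ is spanned by $X^{k-1}(v_1\otimes v_0)$ and $X^{k-1}(v_0\otimes v_1)$. These equal $v_k\otimes v_0$ and $v_0\otimes v_k$ modulo the span of the $v_a\otimes v_b$ with $a,b\ge1$. So $I$ is a complement to that span, which proves the first assertion. The same argument shows that $Y'$ is free on the $e_a\otimes e_b$ with $a,b\ge1$. Now $I$ and $I'$ span the same subspace over $\Q(q)$. Hence $Y$ and $Y'$ are lattices in the same vector space, and $Y=(1-q)^2Y'$. Multiplication by $(1-q)^2$ is the required isomorphism, and it commutes with all the operators.
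\end{proof}

\subsection{Dividing the differential}
By \eqref{eqn: on v} and \eqref{eqn: leibniz}, we can write $\partial_1=(1-q)\delta_1$ and $\partial_2=(1-q)\delta_2$ on $V$ and on $V\otimes V$. Since $Y$ is torsion-free, $\delta_1$ and $\delta_2$ preserve $I$ and act on $Y$. They commute, and $\delta_1^2=0$. Let $C'$ be the complex \eqref{eqn: small complex} for $Y$, with $\delta_1,\delta_2$ in place of $\partial_1,\partial_2$.

\begin{lemma}\label{lem: divided}
For $n\ge2$ we have
\[
H^0(C')\cong\Lambda/\big(tq^n-(-1)^{n(n+1)/2}\big),\qquad H^1(C')\cong\Q_{-1,-1}^{\lfloor n/4\rfloor}\oplus\Q_{-1,1}^{\lfloor(n-2)/4\rfloor},
\]
and $H^j(C')=0$ for $j\ge2$.
\end{lemma}
\begin{proof}
Let $z_1=X^2\otimes1$ and $z_2=1\otimes X^2$, so that $X^2$ acts on $V\otimes V$ by $z=z_1+z_2$. Then $V\otimes V$ is free over $\OO[z_1,z_2]$ on
\[
\omega_0=v_0\otimes v_0,\qquad w_0=v_1\otimes v_0,\qquad\omega_1=v_0\otimes v_1-q\,v_1\otimes v_0,\qquad w_1=v_1\otimes v_1.
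\]
The operator $\delta_1$ is linear over this ring and sends $w_0\mapsto\omega_0$ and $w_1\mapsto\omega_1$. So it is exact, with kernel $\OO[z_1,z_2]\omega_0\oplus\OO[z_1,z_2]\omega_1$. The middle term in the formula for $\partial_2$ in \eqref{eqn: leibniz} vanishes on this kernel. There we have
\[
\delta_2=(1+q)\nabla,\qquad\nabla=\frac{\partial}{\partial z_1}+q^2\frac{\partial}{\partial z_2}.
\]

We have $X\omega_0=\omega_1+(1+q)w_0$, and hence $X\omega_1=z\omega_0-(1+q)Xw_0$. It follows that $I$ is spanned over $\OO[z]$ by $\omega_0$, $w_0$, $\omega_1$ and $Xw_0=z_1\omega_0-w_1$. These four elements are linearly independent, and $\delta_1Xw_0=-\omega_1$. So $\delta_1$ is exact on $I$, with kernel $\OO[z]\omega_0\oplus\OO[z]\omega_1$. Consequently $\delta_1$ is exact on $Y$, with kernel $P\omega_0\oplus P\omega_1$, where $P$ is the quotient $\OO$-module
\[
P=\OO[z_1,z_2]/\OO[z].
\]
Its part $P_r$ of polynomial degree $r$ is free of rank $r$. By \eqref{eqn: two term}, $C'$ is quasi-isomorphic to
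\[
(1+q)\nabla\colon P_r\longrightarrow P_{r-1},\qquad r=\lfloor n/2\rfloor.
\]
The derivation $\nabla$ is surjective on polynomials because $\Q\subseteq\OO$. Thus $H^0(C')$ is free of rank one over $\OO$, we have $H^1(C')=P_{r-1}/(1+q)$, and the other groups vanish. We still have to find the action of $t=\sigma^{-1}$.

For $H^0$ we may work over $\Q(q)$. Since $\nabla z^r\ne0$, the line $\ell=\ker\delta_1\cap\ker\delta_2$ in $(V\otimes V)_n$ maps isomorphically onto $H^0(C')\otimes\Q(q)$. Let $Z$ be the kernel of $\delta_1$ on $V\otimes V$. In the Grothendieck group of $\Q(q)[\sigma]$-modules of finite dimension, we have $[(V\otimes V)_k]=[Z_k]+[Z_{k-1}]$ and $[\ell]=[Z_n]-[Z_{n-2}]$. Hence $[\ell]=[(V\otimes V)_n]-[(V\otimes V)_{n-1}]$. By \eqref{eqn: det}, $\sigma$ acts on $\ell$ by
\[
\lambda_n/\lambda_{n-1}=(-1)^n(-1)^{n(n-1)/2}q^n=(-1)^{n(n+1)/2}q^n.
\]

For $H^1$ we set $q=-1$. The terms with $i\ge2$ in \eqref{eqn: sigma} vanish, and the remaining coefficients depend only on the parities of $a$ and $b$. So $\sigma z_1=z_2\sigma$ and $\sigma z_2=z_1\sigma$. Also $\sigma\omega_0=\omega_0$ and $\sigma\omega_1=-q\omega_1=\omega_1$. Therefore $\sigma$ acts on $P_{r-1}/(1+q)$ by exchanging $z_1$ and $z_2$. The antisymmetric part has dimension $\lfloor r/2\rfloor=\lfloor n/4\rfloor$. The symmetric part, from which $z^{r-1}$ has been removed, has dimension $\lceil r/2\rceil-1=\lfloor(n-2)/4\rfloor$.
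\end{proof}

\subsection{Proof of the main theorem}
\begin{proof}[Proof of Theorem \ref{thm: main}]
The complexes $C(Y)$ and $C'$ have the same terms, which are free over $\OO$, and their differentials differ by the factor $1-q$. So they have the same cocycles, and $H^0(C(Y))=H^0(C')$. Together with Proposition \ref{prop: Y} and Lemma \ref{lem: divided}, this proves the theorem for $i\ge n-2$.

Let $j=n-2-i\ge1$, and let $B^j$ be the module of coboundaries of $C'$. There is an exact sequence of $\Lambda$-modules
\[
0\longrightarrow B^j/(1-q)B^j\longrightarrow H^j(C(Y))\longrightarrow H^j(C')\longrightarrow0.
\]
The outer terms are annihilated by $1-q$ and $1+q$ respectively, so the sequence splits. The right-hand term gives the summands at $q=-1$ when $i=n-3$, and is zero otherwise.

To find the left-hand term, write a bar for reduction modulo $1-q$. By \eqref{eqn: sigma}, $\sigma$ acts on $\bar Y$ as the involution
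\[
v_a\otimes v_b\longmapsto(-1)^{ab}\,v_b\otimes v_a\qquad(a,b\ge1).
\]
After localizing at the prime $(1-q)$, the complex $C'$ is a bounded complex of free modules which is exact in positive degrees. It follows that
\[
0\longrightarrow\bar B^j\longrightarrow\bar C^j\longrightarrow\bar C^{j+1}\longrightarrow\cdots
\]
is exact. Since $\bar C^k=\bar Y_{n-k}\oplus\bar Y_{n-k-1}$ for $k\ge1$, the alternating sum of characters telescopes. We obtain $\bar B^j\cong\bar Y_{n-j}=\bar Y_{i+2}$ as representations of the group of order two.

The space $\bar Y_{i+2}$ has dimension $i+1$. If $i$ is odd, the trace of $\sigma$ on it is zero. If $i$ is even, only $v_{i/2+1}\otimes v_{i/2+1}$ contributes, and the trace is $(-1)^{i/2+1}$. In both cases the trace is $-\cos(\pi i/2)$. So $t=\sigma^{-1}$ has the eigenvalue $-1$ with multiplicity $\alpha_i$ and the eigenvalue $1$ with multiplicity $\beta_i$.
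\end{proof}

\section{Consequences for complex representations}
\subsection{Specializing the parameters}
Because $\Lambda$ has dimension two, the universal coefficient spectral sequence could have nonzero differentials. We avoid it by using the centre of the braid group.

\begin{proof}[Proof of Corollary \ref{cor: complex}]
The full twist is central in $B_n$ and acts on $\LB_{n,2}$ by the scalar $\zeta=q^{2n}t^2$; see for instance \cite{BB01}. If $q_0^{2n}t_0^2\ne1$, then both sides of the formula vanish. Assume that $q_0^{2n}t_0^2=1$, and let $G$ be the quotient of $B_n$ by the full twist. As $\zeta-1$ is injective on $\LB_{n,2}$, the Hochschild--Serre spectral sequence gives
\[
H_*(B_n,\LB_{n,2})\cong H_*\big(G,\LB_{n,2}/(\zeta-1)\big).
\]
The coefficients on the right are free over $\Lambda/(\zeta-1)\cong\OO\times\OO$, a product of principal ideal domains. So the ordinary universal coefficient theorem computes the Poincar\'e polynomial of $G$ with coefficients in $\LB_{n,2}(q_0,t_0)$ from Theorem \ref{thm: main}. It equals
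\[
(1+u)\sum_i\mu_iu^i+\eta\,u^{n-2}.
\]
The full twist has nonzero image in the abelianization $\Z$ of $B_n$, so the Euler class of the central extension $B_n\to G$ vanishes rationally. By the Gysin sequence, passing from $G$ to $B_n$ multiplies the Poincar\'e polynomial by $1+u$.
\end{proof}

\subsection{Examples}
For $n=2$ the generator acts on a module of rank one by $-tq^2$. The only homology is $H_0=\Lambda/(tq^2+1)$, as in Theorem \ref{thm: main}. For $n=3$ the theorem gives $H_0=\Q_{1,-1}$ and $H_1=\Lambda/(tq^3-1)$. A summand supported at $q=-1$ first appears when $n=4$, where
\[
H_0=\Q_{1,-1},\qquad H_1=\Q_{1,-1}\oplus\Q_{1,1}\oplus\Q_{-1,-1},\qquad H_2=\Lambda/(tq^4-1).
\]

At $(q_0,t_0)=(1,-1)$ the operator \eqref{eqn: R} is the flip, and $\LB_{n,2}(1,-1)$ is the permutation representation of $S_n$ on two-element subsets. By Shapiro's lemma, its homology is that of the space of $2$ red and $n-2$ blue points in the plane. For $n=4$, Corollary \ref{cor: complex} gives the Poincar\'e polynomial $(1+u)^3$. This agrees with the count $Q(Q-1)^3$ of ordered pairs of coprime squarefree monic quadratics over a field with $Q$ elements.

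\end{document}
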